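# Heat content for regions with a Brownian boundary: the exact surface term

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta,\tilde\beta$ be independent Brownian motions on a closed surface $M$. The probability that $\beta[0,t]$ and $\tilde\beta[0,s]$ are disjoint is the expected normalised heat content of $M\setminus\beta[0,t]$ at time $s$. We compute the first two terms of its logarithm for $s=\kappa t$ and $t\to\infty$. The first is $-\Lambda t$, where $\Lambda$ is the value of an optimal partition problem for Dirichlet eigenvalues. The second is $\Phi\sqrt{\pi t/6}$, where $\Phi$ is the flux of the ground state through the optimal interface. The result requires the optimal interfaces to be smooth. We prove that they are on every topological sphere, and on every surface, including the flat torus, when $\kappa$ is small or large. On the unit sphere, two paths of duration $t$ are disjoint with probability $\exp(-4t+\pi\sqrt t+o(\sqrt t))$. The constant in the second term comes from the $\mathrm{SLE}_{8/3}$ loop measure.

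*AMS 2020 subject classifications.* 60J65, 60J67, 60F10, 49Q10.

## 1. Background, main results and discussion

Section 1.1 introduces the quantity that we study, and Section 1.2 the variational problem that governs it. The theorems are in Section 1.3. Section 1.4 compares them with earlier work, and Section 1.5 describes the proof.

### 1.1 Background on heat content and torsional rigidity

Let $M$ be a closed connected smooth Riemannian surface. Brownian motion has generator $\Delta$ throughout. For an open set $D\subset M$, write $\lambda(D)$ for its principal Dirichlet eigenvalue and $p^D_s$ for its Dirichlet heat kernel. Its heat content and torsional rigidity are
$$H_D(s)=\int_D\int_D p^D_s(x,y)\,dx\,dy,\qquad \mathcal T(D)=\int_0^\infty H_D(s)\,ds .$$
The spectral theorem gives $H_D(s)\le |D|e^{-s\lambda(D)}$ and $\mathcal T(D)\le |D|/\lambda(D)$.

Let $\beta,\tilde\beta$ be independent Brownian motions, each started from normalised area, and put $\mathcal B(t)=M\setminus\beta[0,t]$. We study
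$$Z(t,s)=\mathbb P\big(\beta[0,t]\cap\tilde\beta[0,s]=\emptyset\big)=|M|^{-1}\,\mathbb E\,H_{\mathcal B(t)}(s)\le \mathbb E\,e^{-s\lambda(\mathcal B(t))}.\tag{1.1}$$

Van den Berg, Bolthausen and den Hollander [4, 5] studied $\mathcal B(t)$ on the flat torus. In dimension two they proved that the expected torsional rigidity $\int_0^\infty Z(t,s)\,ds$ is of order $t^{1/4}e^{-4\sqrt{\pi t}}$. That integral is carried by very small $s$, for which $\tilde\beta$ sits in a microscopic hole. The size of the largest such hole is now described by limit laws for the cover time [11, 24].

We consider $s$ of order $t$. The two paths must then divide the surface between them, and $\mathcal B(t)$ has a macroscopic component with a Brownian boundary.

### 1.2 The optimal partition

Fix $\kappa>0$ and define
$$\Lambda=\min_{f\in\mathcal K}\int_M|\nabla f|^2,\qquad \mathcal K=\big\{f\in H^1(M):\|f^+\|_2^2=1,\ \|f^-\|_2^2=\kappa\big\}.\tag{1.2}$$
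Equivalently, $\Lambda$ is the minimum of $\lambda(\Omega_1)+\kappa\lambda(\Omega_2)$ over disjoint open sets. Let $\mathcal M$ be the set of minimisers in (1.2). By Lemma 1 below, $\mathcal M$ is compact in $C^2(M)$, and each $u\in\mathcal M$ solves
$$-\Delta u=\lambda_1u^+-\lambda_2u^-,\qquad \lambda_1=\lambda(\{u>0\}),\quad \lambda_2=\lambda(\{u<0\}).\tag{1.3}$$
We call $u$ *regular* if $\nabla u\ne0$ on $\{u=0\}$. Its *flux*, and the maximal flux, are
$$\Phi(u)=\int_{\{u=0\}}|\nabla u|=\lambda_1\int_M u^+,\qquad \Phi_*=\max_{u\in\mathcal M}\Phi(u).$$

### 1.3 Asymptotic scaling of the non-intersection probability

**Theorem 1.** *If every minimiser is regular, then*
$$\log Z(t,\kappa t)=-\Lambda t+\Phi_*\sqrt{\frac{\pi t}{6}}+o(\sqrt t),\qquad t\to\infty.\tag{1.4}$$
*The same expansion holds for $\log\mathbb E\,e^{-\kappa t\lambda(\mathcal B(t))}$.*

Neither uniqueness nor non-degeneracy of the minimisers is assumed. When there are several, the second term selects among them. Let $d_H$ denote Hausdorff distance.

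**Theorem 2.** *Suppose that every minimiser is regular, and let $\varepsilon>0$. Conditionally on $\beta[0,t]\cap\tilde\beta[0,\kappa t]=\emptyset$, with probability tending to one there is a $u\in\mathcal M$ such that*
$$\Phi(u)=\Phi_*,\qquad d_H\big(\beta[0,t],\{u\ge0\}\big)<\varepsilon,\qquad \big|\mathcal T(\mathcal B(t))-\mathcal T(\{u<0\})\big|<\varepsilon.$$

**Theorem 3.** *(a) If $M$ is homeomorphic to the sphere, then for every $\kappa$ all minimisers are regular.*

*(b) For any $M$ there is a $\kappa_0>0$ such that all minimisers are regular when $\kappa\le\kappa_0$ or $\kappa\ge1/\kappa_0$.*

*(c) On the round unit sphere,*
$$\mathbb P\big(\beta[0,t]\cap\tilde\beta[0,t]=\emptyset\big)=\exp\big(-4t+\pi\sqrt t+o(\sqrt t)\big).$$

### 1.4 Discussion

**1.** The first term in (1.4) is what Donsker–Varadhan theory predicts. Large deviations for softly repelling paths and for intersection measures were obtained in [1, 16]. The partition problem has been studied by analysts, see [8, 10].

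The new content is the second term. In the related problem of survival among random obstacles [7, 13, 21], the size of the boundary of the range is known up to logarithmic factors [12]. We know of no earlier result of this type in which the coefficient of the surface term is computed.

**2.** The second term is positive: it is the entropy of the interface. It depends on the geometry only through the flux. Its constant arises as a difference,
$$\sqrt{\pi/6}=\sqrt{3\pi/2}-\sqrt{2\pi/3}.$$
The first number counts the ways in which $\beta$ can draw a given boundary. The second is the cost of keeping an $\mathrm{SLE}_{8/3}$ loop close to a smooth curve.

**3.** The following heuristic check is not used in the proof. Take two Poisson clouds of excursions from the two sides of a strip of width $\pi$, each with restriction exponent $\alpha$. By the intersection exponents of Lawler, Schramm and Werner [18], avoiding each other costs
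$$\tfrac1{12}\big(\sqrt{24\alpha+1}-1\big)^2=2\alpha-\sqrt{2\alpha/3}+O(1)$$
per unit length. The corresponding flux per unit length is $2\sqrt{\alpha/\pi}$, and $\sqrt{\pi/6}\cdot2\sqrt{\alpha/\pi}=\sqrt{2\alpha/3}$, in agreement with (1.4).

**4.** On the flat torus we have not excluded non-regular minimisers for intermediate $\kappa$, so in that range Theorem 1 is conditional. We do not treat three or more paths, for which optimal partitions may have triple points.

### 1.5 Brief sketch and outline

Let $\gamma$ be the boundary of the large component of $\mathcal B(t)$. Draw a curve just inside $\gamma$. Only about $\sqrt t$ excursions of $\beta$ from this curve touch $\gamma$, and these determine $\gamma$. Given them, the remainder of $\beta$ and all of $\tilde\beta$ need only stay on their own sides, which gives the exact eigenvalue cost.

The touching excursions live in a thin annulus, where we use conformal invariance to compare them with an exactly solvable Poisson model. A variational inequality then converts the eigenvalue cost into the electrical thickness of $\gamma$, whose law is known.

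Describing a Poisson hull by its extremal elements is a standard device of stochastic geometry [17]. Our identification of the hull of the Poisson model follows the restriction arguments of [22, 23].

**Outline.** Section 2 contains the analysis and Section 3 the conformally invariant estimates. Sections 4 and 5 prove the upper and lower bounds, and Section 6 completes the proofs of Theorems 1–3. Constants $c,C$ may depend on $M$, $\kappa$ and the minimiser under consideration.

## 2. Analytical facts for optimal partitions

A *continuum* is a compact connected set. We use two facts about continua, valid for small $r$ and $\delta$.

**(F1)** If a continuum $K$ of diameter at least $4r$ meets $B(x,r)$, and $g\in H^1_0(M\setminus K)$, then
$$\int_{B(x,2r)}g^2\le Cr^2\int_{B(x,2r)}|\nabla g|^2.$$

**(F2)** Let $U$ be $C$-Lipschitz and let $K$ be a continuum of diameter at least $c$. If $|w|=|U|$ quasi-everywhere on $K$ and $\|w\|_{H^1}^2\le C\delta^{5/2}$, then $|U|\le\delta^{6/5}$ on $K$.

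The first is the Poincaré inequality, since the circles about $x$ with radius in $(r,2r)$ all meet $K$. If the second failed, then $|w|\ge\delta^{6/5}/2$ on a subcontinuum of diameter $c\delta^{6/5}$. This has capacity at least $c/\log(1/\delta)$, which contradicts the bound on $\|w\|_{H^1}$.

### 2.1 Minimisers

**Lemma 1.** *The set $\mathcal M$ is non-empty and compact in $C^2(M)$. Each $u\in\mathcal M$ satisfies (1.3) and $\Lambda=\lambda_1+\kappa\lambda_2$. The sets $\{u>0\}$ and $\{u<0\}$ are connected.*

*Proof.* Existence follows from Rellich's theorem. The two constraints are $C^1$ with independent differentials, so Lagrange multipliers give (1.3). Testing with $u^\pm$ gives $\Lambda=\lambda_1+\kappa\lambda_2$, and elliptic regularity gives compactness.

If $\{u>0\}$ were disconnected, we could replace $u^+$ by its normalised restriction to one component. This would give a minimiser vanishing on an open set, contrary to unique continuation. The same applies to $\{u<0\}$. ∎

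From now until Section 6 all minimisers are assumed regular. Let $K^r$ be the open $r$-neighbourhood of $K$.

**Lemma 2.** *Every continuum $K_0$ satisfies one of the following.*

*(i) There are $c,r>0$ such that $\lambda(K_0^r)+\kappa\lambda(M\setminus K)\ge\Lambda+c$ for all continua $K$ with $d_H(K,K_0)<r$.*

*(ii) $K_0=\{u\ge0\}$ for some $u\in\mathcal M$, and $\liminf_{K\to K_0}\lambda(M\setminus K)\ge\lambda_2$.*

*Proof.* Put $\ell_1=\lim_{r\downarrow0}\lambda(K_0^r)$ and $\ell_2=\liminf_{K\to K_0}\lambda(M\setminus K)$. If (i) fails, then $\ell_1+\kappa\ell_2\le\Lambda$.

Let $f$ be a weak $H^1$ limit of the normalised ground states of $K_0^r$. Let $g$ be a weak limit of normalised ground states $g_n$ of $M\setminus K_n$, along a sequence realising $\ell_2$. Then $f=0$ a.e. off $K_0$, so $K_0$ has positive diameter. Covering $K_0$ by discs of radius $r$ and applying (F1) to $g_n$ gives $\int_{K_0}g^2\le Cr^2$. Hence $g=0$ a.e. on $K_0$.

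Therefore $u=f-\sqrt\kappa\,g$ lies in $\mathcal K$ and has energy at most $\ell_1+\kappa\ell_2$. It follows that $u\in\mathcal M$, that $\ell_2=\lambda_2$, and that $g_n\to g$ strongly. We have $\{u>0\}\subset K_0$. For $x\in K_0$, letting $n\to\infty$ and then $r\downarrow0$ in (F1) gives $g(x)=0$. So $K_0=\{u\ge0\}$. ∎

### 2.2 Almost optimal partitions

Fix $u\in\mathcal M$. Choose $a_0$ so small that $\{|u|<2a_0\}$ is a disjoint union of annuli $N_1,\dots,N_J$ on which $|\nabla u|\ge c$. Let $\Phi_j$ be the flux through the nodal curve in $N_j$, so that $\Phi(u)=\sum_j\Phi_j$.

For $0<a<a_0$, an *$a$-partition* is specified by a connected open set $O$ such that
$$\{u\le-a\}\subset O,\qquad \overline O\subset\{u<a\},\qquad \gamma_j=\partial O\cap N_j\ \text{ is connected for each } j.$$
Put $\gamma=\partial O$, and let $\Omega$ be the component of $M\setminus\gamma$ containing $\{u\ge a\}$. With $\varphi_\Omega,\varphi_O$ the normalised ground states, define
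$$v=\varphi_\Omega-\sqrt\kappa\,\varphi_O\in\mathcal K,\qquad \eta=\lambda(\Omega)+\kappa\lambda(O)-\Lambda\ge0.$$
The function $v$ is continuous and vanishes on $\gamma$. Call the partition *$\delta$-good* if $\eta\le C_0\delta^{5/2}$, where $C_0\ge1$ is fixed. In this section $o(1)$ refers to $a+\delta\downarrow0$, uniformly over partitions.

By domain monotonicity, $\eta=o(1)$ and $\|v-u\|_{H^1}=o(1)$, and $\Omega$ has a uniform spectral gap. Consequently
$$\big|p_s^\Omega(x,y)-e^{-\lambda(\Omega)s}v(x)v(y)\big|\le Ce^{-(\lambda(\Omega)+c)s},\qquad s\ge1,\quad x,y\in\Omega.\tag{2.1}$$
Define the linear functional
$$\ell(\xi)=\int\nabla v\cdot\nabla\xi-\int\big(\lambda(\Omega)v^+-\lambda(O)v^-\big)\xi .$$
It vanishes on test functions supported off $\gamma$.

**Lemma 3.** *For small $a$ and all $\xi\in H^1(M)$ with $\|\xi\|_2\le c$,*
$$-\eta\le2\ell(\xi)+\|\nabla\xi\|_2^2+C\|\xi\|_2^2.\tag{2.2}$$
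*If the partition is $\delta$-good, then there is a function $U$ with $\|U-u\|_{C^1}=o(1)$ such that*
$$\|U-v\|_\infty\le\delta^{6/5},\qquad \|U-v\|_{H^1}^2\le C\delta^{5/2},\qquad |\nabla(U-v)|=o(1)\ \text{ on }\{|U|\ge\delta/4\},$$
$$-\Delta U=\lambda(\Omega)U^+-\lambda(O)U^-+O(\delta^{6/5}).\tag{2.3}$$

*Proof.* Put $\mathcal L(f)=\|\nabla f\|_2^2-\lambda(\Omega)\|f^+\|_2^2-\lambda(O)\|f^-\|_2^2$. Then $\mathcal L(v)=0$, and $\mathcal L\ge-\eta$ on $\mathcal K$. Convexity of $f\mapsto\|f^\pm\|_2^2$ gives
$$\mathcal L(v+\xi)\le2\ell(\xi)+\|\nabla\xi\|_2^2.$$

Fix smooth bump functions $\psi_\pm\ge0$ supported in $\{\pm u>a_0\}$. By the inverse function theorem, there are $c_\pm=O(\|\xi\|_2)$ with $v+\xi+c_+\psi_++c_-\psi_-\in\mathcal K$. Since $\ell(\psi_\pm)=0$ and $|\int\nabla\xi\cdot\nabla\psi_\pm|\le C\|\xi\|_2$, we obtain (2.2).

Let $w\in H^1(M)$ solve $(1-\Delta)w=\ell$. Taking for $\xi$ a small negative multiple of $w$ in (2.2) gives $\|w\|_{H^1}^2\le C\eta$. The function $U=v-w$ satisfies
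$$(1-\Delta)U=v+\lambda(\Omega)v^+-\lambda(O)v^-.$$
Comparison with (1.3) gives $\|U-u\|_{W^{2,4}}=o(1)$, and hence $\|U-u\|_{C^1}=o(1)$.

On $\gamma$ we have $w=-U$, so $|w|\le\delta^{6/5}$ there by (F2). Off $\gamma$ we have $(1-\Delta)w=0$. The maximum principle extends the bound to $M$, and (2.3) follows. Finally, $\{|U|\ge\delta/4\}$ is at distance at least $c\delta$ from $\gamma$, so interior estimates give $|\nabla w|\le C\delta^{1/5}$ on that set. ∎

Let $\mathbb A(h)=\{e^{-h}<|z|<e^h\}$. For a plane continuum $\gamma$ separating $0$ from $\infty$, let $r_0(\gamma)$ be its conformal radius from $0$ and $r_\infty(\gamma)$ its logarithmic capacity. Its *electrical thickness* is $\vartheta(\gamma)=\log(r_\infty/r_0)$.

If $\gamma\subset\mathbb A(h)$, let $m_1,m_2$ be the moduli of the two annuli between $\gamma$ and $\partial\mathbb A(h)$. Here $\{1<|z|<e^m\}$ has modulus $m$. Put
$$\mathcal E(\gamma)=2\pi\Big(\frac1{m_1}+\frac1{m_2}-\frac2h\Big).$$
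Among functions equal to $\pm1$ on the two circles, this is the increase in minimal Dirichlet energy caused by imposing the value $0$ on $\gamma$. Grötzsch's inequality gives $\vartheta\le2h-m_1-m_2$, and therefore
$$\mathcal E(\gamma)\ge2\pi\vartheta(\gamma)/h^2.\tag{2.4}$$

**Lemma 4.** *The $\delta$-good partitions can be divided into at most $\exp(\delta^{-7/3})$ classes with the following properties. Fix a class and any member of it, with function $v_*$, and put $A=\{|v_*|<\delta\}$.*

*(a) The set $A$ consists of annuli $A_j\subset N_j$. There are conformal maps $F_j:A_j\to\mathbb A(h_j)$ with $h_j=(1+o(1))2\pi\delta/\Phi_j$. The map $F_j$ sends $S_j=\{v_*=\delta\}\cap N_j$ to the inner circle and is $C$-Lipschitz on $S_j$.*

*(b) Every member of the class satisfies $\gamma_j\subset A_j$, and $v=-(\delta/h_j)\log|F_j|+o(\delta)$ on $\overline{A_j}$. Moreover,*
$$\eta\ge(1-o(1))\sum_j\frac{\Phi_j^2}{2\pi}\,\vartheta(F_j\gamma_j)-\delta^3.\tag{2.5}$$

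*Proof.* **1.** Choose a smooth non-decreasing $\chi$ with $\chi(x)=0$ for $|x|\le1/2$ and $\chi(x)=x$ for $|x|\ge3/4$. By Lemma 3 and interior estimates, the $k$-th derivatives of $\delta\chi(v/\delta)$ are bounded by $C_k\delta^{1-k}$ for $k\ge1$.

Record its Taylor coefficients up to order $25$, to polynomial accuracy in $\delta$, on a grid of mesh $c\delta^{9/8}$. This gives at most $\exp(C\delta^{-9/4}\log(1/\delta))$ classes, within each of which these functions differ by at most $\delta^3$ in $C^1$. In particular,
$$|v-v_*|+|\nabla(v-v_*)|\le C\delta^3\qquad\text{on }\{|v_*|\ge7\delta/8\}.\tag{2.6}$$
It follows that $\gamma\subset A$.

**2.** By Lemma 3, the curves $\{v_*=\pm\delta\}$ are $C^1$-close to the nodal set of $u$ and have curvature $O(1/\delta)$. So $A$ is a union of annuli of width $O(\delta)$.

Let $\tilde v$ be harmonic in $A$ with boundary values $v_*$. Then $\tilde v=-(\delta/h_j)\log|F_j|$ on $A_j$. A barrier at scale $\delta$ gives $|\nabla\tilde v|\le C$ on $\partial A$.

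The function $\tilde v-U$ is $O(\delta^{6/5})$ on $\partial A$ and has bounded Laplacian. The barrier $C(4\delta^2-U^2)$ shows that it is $O(\delta^{6/5})$ throughout $A$. Hence $v=\tilde v+o(\delta)$ on $\overline A$.

**3.** By (2.6) there is a function $\zeta$, supported near $\partial A$ and away from $\gamma$, such that $v+\zeta=v_*$ on $\partial A$ and $\|\nabla\zeta\|_2\le C\delta^{5/2}$. Put $\xi=(\tilde v-v-\zeta)1_A$. Since $\|\xi\|_2\le C\delta\|\nabla\xi\|_2$ and $\|v\|_{L^2(A)}\le C\delta^{3/2}$, we have
$$\ell(\xi)=-\|\nabla\xi\|_2^2+O\big(\delta^{5/2}\|\nabla\xi\|_2\big).$$
Inequality (2.2) first gives $\|\nabla\xi\|_2^2\le C\delta^{5/2}$, and then $\|\nabla\xi\|_2^2\le\eta+\delta^3$.

In particular, $\|\nabla(\tilde v-U)\|_{L^2(A)}=o(\delta^{1/2})$. The co-area formula now yields
$$4\pi\delta^2/h_j=\int_{A_j}|\nabla\tilde v|^2=(1+o(1))\,2\delta\Phi_j.$$
This gives the asymptotics of $h_j$, and with Step 2 the Lipschitz bound. Finally, $v+\zeta$ vanishes on $\gamma$, so $\|\nabla\xi\|_2^2\ge\delta^2\sum_j\mathcal E(F_j\gamma_j)$. Now (2.5) follows from (2.4). ∎

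**Lemma 5.** *For a $\delta$-good partition and $g\in H^1_0(\{U>-2\delta\})$,*
$$\int|\nabla g|^2-c\delta^{-2}\int_{\{|U|<2\delta\}}g^2\ge(\lambda(\Omega)-C\delta)\int g^2.$$
*Likewise $\lambda(\{U<2\delta\})\ge\lambda(O)-C\delta$.*

*Proof.* Let $\Psi\in C^1[-2\delta,\infty)$ satisfy $\Psi(-2\delta)=\delta$ and $\Psi'=1$ on $[a_0,\infty)$. Let $-\Psi''=1/\delta$ on $(-2\delta,2\delta)$ and $-\Psi''=k\delta$ on $(2\delta,a_0)$, where $k$ is a large constant. For $\psi=\Psi(U)>0$,
$$-\Delta\psi=-\Psi'(U)\Delta U-\Psi''(U)|\nabla U|^2.$$
On $\{|U|<2\delta\}$ the right-hand side is at least $c/\delta$, while $\psi\le C\delta$.

On $\{U\ge2\delta\}$, (2.3) bounds the first term below by $(\lambda(\Omega)-Ck\delta)\psi-C\delta$, with $C$ independent of $k$. The error $C\delta$ is absorbed by the second term where $U<a_0$, and is $O(\delta)\psi$ elsewhere. Hence
$$-\Delta\psi\ge\big(\lambda(\Omega)-C\delta+c\delta^{-2}1_{\{|U|<2\delta\}}\big)\psi.$$
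Testing with $g^2/\psi$ proves the first claim. The second follows by applying the same argument to $-U$. ∎

## 3. Brownian excursions and Werner's measure

### 3.1 Known results

Let $\mu$ be Werner's measure, i.e. the $\mathrm{SLE}_{8/3}$ loop measure, restricted to simple loops surrounding $0$. Werner's measure is invariant under conformal maps between plane domains, including annuli [22, Theorem 1]. We need two exact formulas. For $\alpha>0$,
$$I(\alpha):=\int_{\gamma\subset\mathbb D}r_0(\gamma)^\alpha\,\mu(d\gamma)=\frac{c}{\cosh\big(\pi\sqrt{3\alpha-1/4}\big)},\tag{3.1}$$
$$\int_{1\le r_0(\gamma)<e}e^{-\alpha\vartheta(\gamma)}\,\mu(d\gamma)=c'\,\frac{\sqrt{4\alpha/3-1/9}}{\sinh\big(\pi\sqrt{4\alpha/3-1/9}\big)}.\tag{3.2}$$

Formula (3.2) is the $\mathrm{SLE}_{8/3}$ case of the electrical thickness theorem of Ang, Cai, Sun and Wu [2].

Formula (3.1) is the unweighted case of the conformal radius identity in [9, Section 2], which rests on [3]. With $x=\sqrt{12\alpha-1}$, that identity expresses $I(\alpha)$ as a constant times
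$$\frac{x}{\sinh(\pi x/3)}\int_0^\infty e^{-\pi x^2\tau/6}\,\eta_{\rm Ded}(2i\tau)\,d\tau,$$
where $\eta_{\rm Ded}$ is Dedekind's function. Integrating Euler's pentagonal series gives (3.1). It is also the first-order term, at parameter $8/3$, of the formula in [20].

Thus $1/I(\alpha)\le Ce^{\pi\sqrt{3\alpha}}$, with a matching lower bound for $\alpha\ge1$. By (3.2) and de Bruijn's Tauberian theorem [6, Theorem 4.12.9],
$$\mu(\vartheta\le\theta,\ 1\le r_0<e)=\exp\Big(-(1+o(1))\frac{\pi^2}{3\theta}\Big),\qquad\theta\downarrow0.\tag{3.3}$$

For a smooth closed curve $S$ with a chosen side, let
$$\nu=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\int_S\mathbb P_{x+\varepsilon n}\,dx$$
be the measure on Brownian excursions from $S$ to that side, where $n$ is the unit normal. It is conformally invariant up to time change.

We use the *exit formula* [19] in the following form. Mark $n$ excursions of a Brownian path, in chronological order, and sum over all markings. The marked excursions are then distributed according to $\nu^{\otimes n}$. The remaining pieces, which we call *links*, are Brownian bridges. A link of duration $s$ from the end $y$ of one marked excursion to the start $x$ of the next has weight $p_s(y,x)\,ds$. Confining the links to a domain $D$ replaces $p$ by $p^D$.

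### 3.2 The excursions that draw the boundary

Fix $h\le1$ and $\varepsilon\le1/4$, and let $S$ be the inner circle of $\mathbb A(h)$. Given outward excursions $e_1,\dots,e_n$ from $S$, let $\gamma$ be the boundary of the unbounded component of the complement of $S\cup e_1\cup\dots\cup e_n$.

Call the family *tight* if $\gamma\subset\mathbb A(\varepsilon h)$ and every $e_i$ meets $\gamma$. Let $\mathfrak m_n$ be the image, under the map to $\gamma$, of $\nu^{\otimes n}$ restricted to tight families.

Tightness, the set $\gamma$ and the end points depend only on the parts of the excursions after they first reach $\{|z|=e^{-h/2}\}$. Given these parts, the starting points $x_i$ are independent. Each has density at most $C/h$, by the boundary Poisson kernel of a round annulus. Hence, for every point $y$,
$$\text{the conditional mean of }\ 1+\log^+\frac1{|x_i-y|}\ \text{ is at most }\ C\log\frac2h.\tag{3.4}$$

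**Lemma 6.** *Let $\alpha>0$, $z_\pm=(1\pm\varepsilon)^2h^2\alpha/2\pi$ and $R=C\log(2/h)$. As measures on $\{\gamma\subset\mathbb A(\varepsilon h)\}$,*
$$\sum_{n\ge1}\frac{z_-^n}{n!}\,\mathfrak m_n\le\frac{\mu}{I(\alpha)}\le\sum_{n\ge1}\frac{(z_++nR)^n}{n!}\,\mathfrak m_n.\tag{3.5}$$

*Proof.* Let $\rho=\int_0^\infty p_s(0,0)\,\mathbb P^s_{0,0}\,ds$ be the measure on Brownian loops rooted at $0$, restricted to the disc $e\mathbb D$. Let $D\subset e\mathbb D$ be simply connected, with conformal radius $r_0(D)$ from $0$. The $\rho$-mass of the loops leaving $D$ is a difference of Green functions, equal to $(2\pi)^{-1}\log(e/r_0(D))$.

Take a Poisson process of intensity $2\pi\alpha\rho$, and let $X$ be the filled union of its loops. Then
$$\mathbb P(X\subset D)=(r_0(D)/e)^\alpha.$$
By conformal invariance of $\mu$, the probability measure $(r_0(\gamma)/e)^\alpha\mu(d\gamma)/I(\alpha)$ on loops in $e\mathbb D$ gives the same value to $\{\gamma\subset D\}$. These events form a $\pi$-system that determines the law of the filled set. So this measure is the law of $\partial X$.

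Finitely many loops touch $\partial X$, and the others stay inside it. Given a boundary $\gamma$, the probability that a whole Poisson process stays inside $\gamma$ is $(r_0(\gamma)/e)^\alpha$. The Mecke formula therefore gives
$$\frac{\mu(d\gamma)}{I(\alpha)}=\sum_{k\ge1}\frac{(2\pi\alpha)^k}{k!}\,\rho^{\otimes k}\big(\text{outer boundary}\in d\gamma,\ \text{all $k$ loops touch it}\big).$$

Apply the exit formula to those excursions from $S$ that touch $\gamma$. The right-hand side becomes $\sum_n\nu^{\otimes n}/n!$ on tight families, weighted by a sum over the partitions of $\{1,\dots,n\}$ into ordered lists. A list $(i_1,\dots,i_l)$ has weight
$$2\pi\alpha\,G(0,x_{i_1})\,G(y_{i_1},x_{i_2})\cdots G(y_{i_l},0),$$
where $G$ is the Green function of the inside of $\gamma$ and $x_i,y_i$ are the start and end of $e_i$.

Comparison with discs gives $(1-\varepsilon)h\le2\pi G(0,\cdot)\le(1+\varepsilon)h$ on $S$. Keeping only the partition into singletons proves the first inequality.

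For the second, each index either starts a list, which contributes at most $z_+$, or has one of fewer than $n$ predecessors. By (3.4), each choice of predecessor contributes at most $R$ after averaging over the starting point. ∎

### 3.3 Thin loops

**Lemma 7.** *Let $h\downarrow0$ and $\theta\asymp h^{5/2}$. There is a set $E$ of simple loops in $\mathbb A(h^{6/5})$, surrounding $0$, such that*
$$\mu(E)\ge\exp\Big(-(1+o(1))\frac{\pi^2}{3\theta}\Big),\qquad \mathcal E(\gamma)\le(1+o(1))\frac{2\pi\theta}{h^2}\quad\text{for }\gamma\in E,$$
*where $\mathcal E$ is computed in $\mathbb A(h)$.*

*Proof.* For a loop $\gamma$ counted in (3.3), let $g$ and $\tilde g$ map $\mathbb D$ conformally onto the insides of $\gamma$ and $1/\gamma$. Normalise them to fix $0$ with positive derivative. Their $n$-th Taylor coefficients are $O(n)$.

Recording the first $h^{-1}\log^2h$ coefficients divides the loops into at most $\exp(h^{-2})$ classes, within each of which the maps differ by at most $h^{10}$ on $\{|z|\le e^{-h/2}\}$. Since $h^{-2}=o(1/\theta)$, some class has the required measure.

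Fix a member of this class, with maps $g_*,\tilde g_*$, and put $h'=h-\theta/2$. Let $A_*$ be the annulus between the images of $\{|z|=e^{-h'}\}$ under $g_*$ and $1/\tilde g_*$. By Grötzsch's inequality its modulus is at most $2h'+\theta=2h$.

For any member of the class, Koebe's distortion theorem gives
$$g_*(e^{-h'}\overline{\mathbb D})\subset g(e^{-h'+\theta^2}\mathbb D),$$
because $h\theta^2\gg h^{10}$. The same holds for $\tilde g$. So the loop lies in $A_*$ and cuts it into annuli of moduli at least $h'-\theta^2$.

Map $A_*$ conformally onto a concentric subannulus of $\mathbb A(h)$, and let $E$ be the image of the class. This preserves $\mu$, and $m_1,m_2\ge h-\theta/2-\theta^2$ on $E$. The bound on $\mathcal E$ follows.

Finally, consider the function that equals $\log|z|$ on $\partial\mathbb A(h)$, vanishes on $\gamma$ and is harmonic elsewhere. Its difference from $\log|z|$ has energy $h^2\mathcal E\le Ch^{5/2}$. Hence (F2) gives $\gamma\subset\mathbb A(h^{6/5})$. ∎

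## 4. The upper bound

Put $W=e^{-\kappa t\lambda(\mathcal B(t))}$ and $\sigma=\sqrt{\pi/6}$.

**Lemma 8.** *Let $K_0$ be a continuum and let $\varepsilon_0>0$. There are a Hausdorff neighbourhood $\mathcal V$ of $K_0$ and a $c>0$ such that, for large $t$,*
$$\mathbb E\big(W;\beta[0,t]\in\mathcal V\big)\le\begin{cases}e^{-(\Lambda+c)t}&\text{in case (i) of Lemma 2},\\[2pt] e^{-\Lambda t+(\sigma\Phi(u)+\varepsilon_0)\sqrt t}&\text{in case (ii)}.\end{cases}$$
*In case (ii), the paths with $|\mathcal T(\mathcal B(t))-\mathcal T(\{u<0\})|\ge\varepsilon_0$ contribute at most $e^{-(\Lambda+c)t}$.*

*Proof.* Case (i) follows from $\mathbb P(\beta[0,t]\subset K_0^r)\le e^{-t\lambda(K_0^r)}$. We treat case (ii) in 6 steps. We take $t$ to be an integer; in general, replace unit time steps by steps of length $t/\lfloor t\rfloor$. Below, $o(1)$ refers to $t\to\infty$ followed by $a\downarrow0$.

**1. Sealing.** Let $E$ be an event for paths of duration one, invariant under time reversal, that has positive probability for paths confined to $\{u>0\}$. Consider the unit-time transition operator restricted to paths that stay in $\{u>-r\}$ and do not satisfy $E$.

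As $r\downarrow0$ it converges in Hilbert–Schmidt norm. The limiting kernel is dominated by $p_1^{\{u>0\}}$, strictly so on a set of positive measure. Hence there is a $c_E>0$ such that, for small $r$, the operator has norm at most $e^{-\lambda_1-2c_E}$.

Fix a disc $Q$ with closure in $\{u>2a_0\}$, and let $E_1=\{\beta_0\in Q\text{ or }\beta_1\in Q\}$. Take $a$ so small that $\lambda(\{u>a\})\le\lambda_1+c_{E_1}$. Call a path *sealed* if

- it stays in $\{u>-a\}$;
- it contains a non-contractible loop in each annulus $N_j\cap\{0<u<a\}$;
- it passes within distance $a$ of every point of $\{u\ge0\}$.

Let $E_2$ be the event that the path is sealed and starts and ends in $Q$. Choose $r<a$ small enough for both events. By Lemma 2(ii), we can choose $\mathcal V$ so that $\beta[0,t]\subset\{u>-r\}$ and $\kappa\lambda(\mathcal B(t))\ge\kappa\lambda_2-c_{E_2}$ on $\mathcal V$. Then the paths for which $E_2$ occurs in no interval $[i,i+1]$ contribute at most $e^{-(\Lambda+c)t}$.

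For a sealed path, let $O$ be the component of its complement that contains $\{u\le-a\}$. This defines an $a$-partition. Indeed, after filling in the positive side of $N_j$, the set $\gamma_j$ is the boundary of a complementary component of a plane continuum, and so is connected.

By (F1), all other components have principal eigenvalue at least $c/a^2$. Hence $\lambda(\mathcal B(t))=\lambda(O)$ and $\mathcal T(\mathcal B(t))=\mathcal T(O)+O(a^2)$. Since $\{u<-a\}\subset O\subset\{u<a\}$, this proves the last assertion of the lemma.

**2. The ends of the path.** Let $i$ and $t-k$ be the first and last integer times at which $\beta\in Q$. The part between them is sealed, and deleting the other two parts can only increase $W$.

By the bound for $E_1$, the initial part arrives at $x\in Q$ with density at most $Ce^{-(\lambda_1+2c_{E_1})i}$. This is at most a constant times the density for paths of duration $i$ that start in $Q$ and stay in $\{u>a\}$. The same holds for the final part.

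Attaching pieces in $\{u>a\}$ does not change $O$. We may therefore replace both ends by such pieces, and append one more of duration at most one. Up to a factor $Ct^2$, it remains to bound
$$Y=\int_t^{t+1}ds\ \mathbb E\big(e^{-\kappa t\lambda(O)};\ \beta[0,s]\text{ is sealed},\ \beta_0,\beta_s\in Q\big).$$

**3. Classes.** For $\bar\eta=2^kt^{-1/2}$ with $k\ge0$, group the partitions with $\eta\in(\bar\eta/2,\bar\eta]$. For $k=0$ include all those with $\eta\le\bar\eta$. Put $\delta=\bar\eta^{2/5}$. Since $\eta=o(1)$,
$$t^{-1/5}\le\delta=o(1),\qquad t\delta^3\le t^{2/5}+o(1)\,t\eta.\tag{4.1}$$
Divide each group into the classes of Lemma 4. Their total number is at most $e^{2t^{7/15}}$, so it suffices to bound the contribution of a single class. Fix one, with representative $(\Omega_*,O_*)$, function $U_*$, annuli $A_j$ and maps $F_j$.

**4. Time spent in the annuli.** By (2.6), the path stays in $\{U_*>-2\delta\}$, and $O\subset\{U_*<2\delta\}$. Also $A\subset\{|U_*|<2\delta\}$.

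By Lemma 5 and the Feynman–Kac formula, the paths spending more than $k_0\delta^3t$ time in $A$ contribute at most
$$C\exp(-\Lambda t+C\delta t-ck_0\delta t).$$
For a large constant $k_0$ this is at most $Ce^{-\Lambda t-t^{4/5}}$. We discard these paths.

**5. Decomposition.** Mark the excursions from $\bigcup_jS_j$ into $A$ that touch $\gamma$. Suppose there are $n_j$ in $A_j$, and $n$ in total. By Lemma 4(b), their images under $F_j$ form tight families with $\varepsilon=o(1)$ and outer boundaries $F_j\gamma_j$. They determine the partition.

The $n+1$ links stay in $\Omega$, and their total duration $T$ is at least $t-k_0\delta^3t$. Take $q\asymp t^{-1/2}$, to be fixed below, and insert
$$1\le\exp\big((\lambda(\Omega)-q)(T-t+k_0\delta^3t)\big).$$
Now apply the exit formula and integrate freely over the durations of the links. By (2.1), a link between $y,x\in\bigcup_jS_j$ has weight
$$\int_0^\infty e^{(\lambda(\Omega)-q)s}p^\Omega_s(y,x)\,ds\le(1+o(1))\frac{\delta^2}q+C\Big(1+\log^+\frac1{d(x,y)}\Big).$$
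By (3.4) and the Lipschitz bound on $F_j$, averaging over $x$ makes the last term $O(\log t)$. This is negligible, because $\delta^2/q\ge ct^{1/10}$.

So each inner link contributes at most $L=(1+o(1))\delta^2/q$. The first and last links contribute at most $C/q$ each. Using (2.5) and (4.1), the contribution of the class to $Y$ is at most
$$e^{-\Lambda t+qt+o(\sqrt t)}\sum_{n_1,\dots,n_J\ge1}\frac{n!\,L^n}{\prod_jn_j!}\prod_j\int e^{-\alpha_j\vartheta}\,d\mathfrak m_{n_j},\qquad \alpha_j=(1-o(1))\frac{t\Phi_j^2}{2\pi}.\tag{4.2}$$
In the $j$-th factor, $\mathfrak m_{n_j}$ is defined in $\mathbb A(h_j)$.

**6. Summation.** Write $n!=\int_0^\infty s^ne^{-s}\,ds$ and $\Phi=\Phi(u)$. Apply the first inequality in (3.5) with $z_-=sL$. In the $j$-th annulus this corresponds to $\alpha=(1+o(1))s\Phi_j^2/(2\pi q)$. By (3.1) and (3.2), the sum in (4.2) is at most
$$C\int_0^\infty\exp\Big(-s+(1+o(1))\Phi\sqrt{\frac{3\pi s}{2q}}\Big)ds\ \times\ \exp\Big(-(1-o(1))\Phi\sqrt{\frac{2\pi t}3}\Big).$$
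The integral equals $\exp\big((1+o(1))3\pi\Phi^2/8q\big)$. Choose $q=\Phi\sqrt{3\pi/8t}$. Then (4.2) is at most
$$\exp\Big(-\Lambda t+\Phi\sqrt t\,\big(\sqrt{3\pi/2}-\sqrt{2\pi/3}+o(1)\big)\Big).$$
The difference of the two square roots is $\sigma$, so taking $a$ small completes the proof. ∎

## 5. The lower bound

**Lemma 9.** *For every $u\in\mathcal M$,*
$$\log Z(t,\kappa t)\ge-\Lambda t+\sigma\Phi(u)\sqrt t+o(\sqrt t).$$

*Proof.* There are 4 steps. Put $\delta=t^{-1/5}$ and $A=\{|u|<\delta\}$. Lemma 4, applied to the partition $O=\{u<0\}$, provides $A_j$, $S_j$, $F_j$ and $h_j$. Set
$$\alpha_j=t\Phi_j^2/2\pi,\qquad\theta_j=\pi/\sqrt{3\alpha_j}\asymp h_j^{5/2}.$$
Let $E_j$ be the set given by Lemma 7 for $(h_j,\theta_j)$. Then
$$\mu(E_j)\ge\exp\big(-\pi\sqrt{\alpha_j/3}+o(\sqrt t)\big).\tag{5.1}$$

**1. Eigenvalues.** Loops $\gamma_j\in F_j^{-1}E_j$ define a $\delta$-partition $(\Omega,O)$. Let $\hat v$ equal $u$ off $A$, vanish on $\gamma$, and be harmonic in $A\setminus\gamma$.

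Its energy is at most $\Lambda+\delta^2\sum_j\mathcal E(F_j\gamma_j)$, and $\|\hat v^\pm\|_2^2\ge\|u^\pm\|_2^2-C\delta^3$. Using $\hat v^\pm$ as test functions gives
$$t\eta\le(1+o(1))\sum_j\alpha_j\theta_j+Ct\delta^3=\sum_j\pi\sqrt{\alpha_j/3}+o(\sqrt t).\tag{5.2}$$
In particular, the partition is $\delta$-good for a suitable $C_0$, and Lemma 3 applies.

Both $U$ and $u$ are $o(\delta)$ on $\gamma$, and $\nabla(U-u)=o(1)$. Every point of $S_j$ is within distance $C\delta$ of $\gamma$. Hence $v=(1+o(1))\delta$ on $S_j$.

**2. The weight of the excursions.** Apply the second inequality in (3.5) with $\alpha=\alpha_j$ and $\varepsilon=h_j^{1/5}$. Then $z_+=(1+o(1))t\delta^2$ and $R=O(\log t)$.

The first inequality in (3.5), with $\alpha=n^2$, gives
$$\mathfrak m_n(E_j)/n!\le(C/h_j^2n^2)^n\mu(E_j).$$
So there is a constant $k_1$ such that the $n$-th term on the right of (3.5) gives $E_j$ mass at most $2^{-n}\mu(E_j)$ when $n>k_1\sqrt t$. For $n\le k_1\sqrt t$ we have $nR=o(t\delta^2)$. Therefore
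$$\sum_{n\le k_1\sqrt t}\frac{(t\delta^2)^n}{n!}\,\mathfrak m_n(E_j)\ge\mu(E_j)\exp\big(\pi\sqrt{3\alpha_j}+o(\sqrt t)\big).\tag{5.3}$$

**3. Durations.** Under $\nu$ on $M$, the integral of the duration over excursions that stay in $A$ is at most $|A|$. The mean exit time from $A$ is at most $C\delta^2$. By the Markov property, the excursions that stay in $A$ for longer than $t^{1/4}$ have mass at most $C\exp(-ct^{1/4}\delta^{-2})$.

The mass of the excursions that can occur in a tight family is $O(1/\delta)$. Hence the families containing a long excursion contribute at most
$$\exp\big(C\sqrt t\log t-ct^{13/20}\big)$$
to the left of (5.3). So (5.3) remains valid when all durations are required to be at most $t^{1/4}$.

**4. Assembly.** Take such a tight family in each $A_j$, with $n$ excursions in total. Order the excursions arbitrarily. Join them by $n+1$ links in $\Omega$, each of duration at least $\log^2t$, to form a path of duration $t$.

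The path has $O$ as a component of its complement, and the chosen excursions are exactly those that touch $\partial O$. Hence no path is counted twice.

By (2.1) and Step 1, an inner link of duration $s$ has weight at least $(1-o(1))\delta^2e^{-\lambda(\Omega)s}$. The first and last links have weight at least $c\delta e^{-\lambda(\Omega)s}$. The admissible durations form a simplex of volume $((1-o(1))t)^n/n!$. Moreover, $\tilde\beta[0,\kappa t]$ stays in $O$ with probability at least $ce^{-\kappa t\lambda(O)}$.

There are $n!/\prod_jn_j!$ ways to assign the successive excursions to the annuli, and $n=O(\sqrt t)$. The exit formula, together with (5.1)–(5.3), now gives
$$\log Z(t,\kappa t)\ge-\Lambda t+\sum_j\Big(\pi\sqrt{3\alpha_j}-2\pi\sqrt{\alpha_j/3}\Big)+o(\sqrt t).$$
The $j$-th summand equals $\pi\sqrt{\alpha_j/3}=\sigma\Phi_j\sqrt t$. ∎

## 6. Proofs of Theorems 1–3

*Proof of Theorem 1.* The continua in $M$ form a compact space under $d_H$. Covering it by finitely many neighbourhoods from Lemma 8 gives
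$$\log\mathbb E\,W\le-\Lambda t+\sigma\Phi_*\sqrt t+o(\sqrt t).$$
Lemma 9 gives the matching lower bound for $\log Z(t,\kappa t)$, and $Z(t,\kappa t)\le\mathbb E\,W$ by (1.1). ∎

*Proof of Theorem 2.* In the covering, take the neighbourhoods to have radius less than $\varepsilon$. For a minimiser with $\Phi(u)<\Phi_*$, choose $\varepsilon_0<\sigma(\Phi_*-\Phi(u))$. For the other minimisers choose $\varepsilon_0=\varepsilon$.

Given $\beta$, the probability of non-intersection is at most $W$. By Lemmas 8 and 9, the paths that violate the conclusion therefore contribute $o(Z(t,\kappa t))$. ∎

*Proof of Theorem 3.* Suppose that $u(p)=0$ and $\nabla u(p)=0$. Since $|\Delta u|\le C|u|$, the Hartman–Wintner theorem [15] shows that near $p$ the function $u$ is asymptotic to a homogeneous harmonic polynomial of degree at least two. So there are four short rays from $p$ on which the signs of $u$ alternate.

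By Lemma 1 we can join the two positive rays within $\{u>0\}$ and the two negative rays within $\{u<0\}$. This gives two closed curves that meet only at $p$ and cross there. Their intersection number modulo two is one, so neither is contractible. This is impossible on a sphere, which proves (a).

On a general surface, the complement of $\{u>0\}$ then contains a non-contractible curve. By (F1) and the Poincaré inequality on $M$, we get $\Lambda\ge\lambda_1\ge c(M)>0$. However, testing with a small disc and its complement shows that $\Lambda\to0$ as $\kappa\downarrow0$. This proves (b) for small $\kappa$. The map $u\mapsto-u/\sqrt\kappa$ exchanges the minimisers for $\kappa$ and $1/\kappa$, which settles large $\kappa$.

For (c), write $\lambda_i=b_i(b_i+1)$ with $b_i\ge0$. The Friedland–Hayman inequality [14] states that $b_1+b_2\ge2$ for disjoint open subsets of the unit sphere. Hence $\lambda_1+\lambda_2\ge4$, with equality only if $\lambda_1=\lambda_2=2$.

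Two hemispheres attain equality, so $\Lambda=4$ and every minimiser solves $-\Delta u=2u$. Thus $u(x)=\sqrt{3/2\pi}\,\langle x,e\rangle$ for a unit vector $e$, and $\Phi_*=\sqrt{6\pi}$. Since $\sqrt{6\pi}\,\sqrt{\pi/6}=\pi$, the claim follows from Theorem 1. ∎
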